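# Division functors and mapping spaces: an elementary proof

Claude

*Autonomous unpublished manuscript*

## Introduction

Berger and Fresse have shown that the Barratt–Eccles operad acts on the normalized cochains of a simplicial set (*cf.* [2]). Fresse introduced a division functor $-\oslash N_*(X)$ on algebras over this operad. He proved that $N^*(Y)\oslash^L N_*(X)$ is a model of $N^*\mathrm{Map}(X,Y)$ when the homotopy groups of $Y$ are finite $p$-groups (*cf.* [7, Theorem 1.10]).

This article gives a short proof of that theorem. We attach the simplices of $X$ one at a time and show that each attachment changes both sides by a bar construction of associative algebras. On the side of spaces, this is an Eilenberg–Moore theorem, which we prove by a Nakayama argument. The cone of the Eilenberg–Moore map is bounded below, and its lowest cohomology group would be a nonzero representation of a finite $p$-group in characteristic $p$ with no nonzero fixed vector. We need no Steenrod operations, no Postnikov towers and no convergence theorem for spectral sequences.

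For infinite $X$, the cochains of the mapping space must in general be understood as continuous cochains. We prove the theorem for every $X$ in this form, and we show that it can fail for ordinary cochains.

## Summary

§1. *Results.* — We state the theorem and compare our argument with earlier ones.

§2. *The comparison morphism.* — We obtain this morphism from a single lifting.

§3. *Pushouts of cofibrant algebras.* — A filtration by weight shows that bar complexes compute these pushouts.

§4. *Pullbacks of fibrations.* — We give the Nakayama argument.

§5. *The induction on simplices.* — We deduce the theorem.

## §1. Results

**1.1.** *Conventions*

Throughout, $\mathbb F$ is a field of characteristic $p>0$. Our dg-modules are $\mathbb Z$-graded, with a differential of degree $+1$. Chains of dimension $n$ have degree $-n$, and the shift $\Sigma$ lowers degrees by one. We write $\mathrm{Hom}_{\mathbb F}(K,A)$ for the dg-module of homogeneous linear maps.

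A simplicial set is *finite* if it has finitely many nondegenerate simplices, and *degreewise finite* if it has finitely many simplices in each dimension. The $s$-skeleton of $Z$ is $Z^s$, with $Z^{-1}=\emptyset$. The target $Y$ is always a nonempty Kan complex, so that $\mathrm{Map}(X,Y)$ has the correct homotopy type.

**1.2.** *Algebras over the Barratt–Eccles operad*

Let $\mathcal E$ be the chain Barratt–Eccles operad. We take the following facts from [2].

**(E1)** For $r\ge0$, the complex $\mathcal E(r)$ is a free resolution of the trivial $\mathbb F[\Sigma_r]$-module. The augmentations are compatible with composition. The degree zero part of $\mathcal E$ is the operad of unital associative algebras. In particular, every $\mathcal E$-algebra is an associative dg-algebra.

**(E2)** The chains $N_*(X)$ form an $\mathcal E$-coalgebra, naturally in $X$, and the cochains $N^*(X)$ form the dual $\mathcal E$-algebra. For a coalgebra $K$ and an algebra $A$, the diagonal of $\mathcal E$ makes $\mathrm{Hom}_{\mathbb F}(K,A)$ an $\mathcal E$-algebra, naturally in both variables. For $K=N_*(pt)$, this algebra is $A$.

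**(E3)** The $\mathcal E$-algebras form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections.

We write $\mathcal E(V)=\bigoplus_r\mathcal E(r)\otimes_{\Sigma_r}V^{\otimes r}$ for a free algebra and $A\vee_RS$ for a pushout. The initial algebra is $\mathbb F$. Limits and filtered colimits of algebras are computed in dg-modules.

**1.3.** *Division functors*

By definition, $-\oslash K$ is left adjoint to the endofunctor $\mathrm{Hom}_{\mathbb F}(K,-)$ of $\mathcal E$-algebras. It exists because $\mathcal E(V\otimes K)$ has the universal property required of $\mathcal E(V)\oslash K$, and every algebra is a coequalizer of free algebras. The right adjoint preserves surjections and quasi-isomorphisms. Hence there is a derived functor, and $A\oslash^LK$ is represented by $F\oslash K$ for any cofibrant resolution $F\to A$.

**1.4.** *Continuous cochains*

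The space $\mathrm{Map}(X,Y)$ is the inverse limit of the spaces $\mathrm{Map}(L,Y)$, where $L$ ranges over the finite simplicial subsets of $X$. As in the profinite theory of Morel (*cf.* [13]), we set
$$N^*_c\,\mathrm{Map}(X,Y)=\mathop{\rm colim}_L N^*\mathrm{Map}(L,Y).$$
This algebra maps to $N^*\mathrm{Map}(X,Y)$, and the two coincide when $X$ is finite.

**1.5. Theorem.** *Assume that $\pi_0(Y)$ is finite and that $\pi_n(Y,y)$ is a finite $p$-group for all $n\ge1$ and all vertices $y$. Let $F\to N^*(Y)$ be a cofibrant resolution.*

*(a) There is a morphism of $\mathcal E$-algebras*
$$\phi_X:F\oslash N_*(X)\to N^*\mathrm{Map}(X,Y),$$
*natural in $X$, such that $\phi_{pt}$ is the given resolution.*

*(b) If $X$ is finite, then $\phi_X$ is a quasi-isomorphism.*

*(c) For every $X$, the morphism $\phi_X$ factors through a quasi-isomorphism*
$$F\oslash N_*(X)\xrightarrow{\ \sim\ }N^*_c\,\mathrm{Map}(X,Y).$$

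*(d) If $X$ is degreewise finite and the homotopy groups of $Y$ vanish above some degree, then $\phi_X$ is a quasi-isomorphism.*

We prove (b), (c) and (d) for any cofibrant algebra $F$ and any natural morphism $\phi$ such that $\phi_{pt}$ is a quasi-isomorphism. They therefore apply to the morphism constructed in [7] as well. For a suitable choice of $F$, our morphism is also natural in $Y$ (see 2.3).

**1.6.** *Continuous cochains are necessary*

The statement in [7] puts no condition on $X$, and the infinite case is deduced there by a colimit argument. That argument yields (c). With ordinary cochains, the unrestricted statement is false.

Indeed, let $X$ be a countably infinite wedge of circles and let $Y=K(\mathbb Z/p,1)$. Then $\pi_0\mathrm{Map}(X,Y)=(\mathbb Z/p)^{\mathbb N}$, so $H^0\mathrm{Map}(X,Y)$ has uncountable dimension. By (c), the module $H^0(F\oslash N_*(X))$ is a countable colimit of finite dimensional modules. No quasi-isomorphism can exist.

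The same count applies when $X$ is the nerve of $\mathbb Z/p$ and $Y=\prod_{n\ge1}K(\mathbb Z/p,n)$. Thus neither hypothesis of (d) can be dropped.

**1.7.** *Earlier proofs*

Fresse first treats $Y=K(\mathbb Z/p,n)$ by a computation with generalized Steenrod operations, and then climbs the Postnikov tower. His inductive step quotes Mandell's results on pushouts [12, §§3 and 5] and Dwyer's convergence theorem [5]. His comparison morphism comes from the operadic bar construction and acyclic models.

Induction on the source goes back to Bott and Segal, for highly connected targets (*cf.* [3], [14]). The closest results are those of Ayala–Francis [1, §5] and Ginot–Tradler–Zeinalian [8], on factorization homology and higher Hochschild homology of cochain algebras. A proof of Theorem 1.5 along these lines has three inputs:

- the identification of the division functor with the tensor in the $\infty$-category of $E_\infty$ algebras;
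- the identification of pushouts with relative tensor products;
- an Eilenberg–Moore theorem, either Dwyer's or the later versions of Lurie [11, §1.1] and Toën [15, Appendix A], which use a dévissage of local systems of complexes.

We keep this induction. We claim no novelty for it, for the classical Lemma 3.3, or for the statements of Propositions 3.2 and 4.1. The simplification is that we dispense with the first input and prove the other two directly on cochains. The second reduces to the uniqueness of free resolutions. The third reduces to the existence of one fixed vector, with no resolution or dévissage of the cohomology of the fibre.

Looking at the lowest nonzero degree is the idea behind Zeeman's comparison theorem [16]. The lower bound for bar complexes that we use is classical, and Burklund and Subramanian put it to a similar use in their treatment of descent [4].

Apart from (E1)–(E3), we quote only textbook facts on model categories, Kan complexes and dg-modules.

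## §2. The comparison morphism

In this section we prove assertion (a) and record the formal properties of the division functor. The homotopy groups of $Y$ play no role here. We abbreviate
$$T(X)=F\oslash N_*(X),\qquad C(X)=N^*\mathrm{Map}(X,Y).$$
Both functors are covariant in $X$.

**2.1.** *The algebra of natural transformations*

Let $\mathcal N(Y)$ be the dg-module of homogeneous linear maps $u_X:N_*(X)\to C(X)$ which are natural in $X$. By the naturality in (E2), the operations of the algebras $\mathrm{Hom}_{\mathbb F}(N_*(X),C(X))$ carry natural families to natural families. So $\mathcal N(Y)$ is an $\mathcal E$-algebra, and each map $u\mapsto u_X$ is a morphism of algebras.

**2.2. Lemma.** *The morphism $\mathcal N(Y)\to N^*(Y)$ given by $u\mapsto u_{pt}$ is an acyclic fibration.*

*Proof:* Let $\bar C^n\subset C(\Delta^n)$ be the intersection of the kernels of the codegeneracies. By the Yoneda lemma, a natural family of degree $d$ amounts to elements $c_n\in\bar C^n$ of degree $d-n$, for $n\ge0$. These are its values on the top simplices of the $\Delta^n$. Thus $\mathcal N(Y)$ is the total complex of a first quadrant bicomplex with columns $\bar C^n$. Our morphism is the projection onto the column $\bar C^0=N^*(Y)$, so it is surjective.

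All structure maps of $\mathrm{Map}(\Delta^\bullet,Y)$ are homotopy equivalences. Hence the cosimplicial module $H^*C(\Delta^\bullet)$ is constant. Normalization is an exact functor, so $\bar C^n$ is acyclic for $n\geq1$. The kernel of the projection is therefore acyclic. ∎

**2.3.** *Construction of the morphism*

Since $F$ is cofibrant, the resolution $F\to N^*(Y)$ lifts to $\mathcal N(Y)$. We define $\phi_X$ as the adjoint of
$$F\to\mathcal N(Y)\to\mathrm{Hom}_{\mathbb F}(N_*(X),C(X)).$$
It is natural in $X$ by the definition of $\mathcal N(Y)$, and $\phi_{pt}$ is the given resolution. This proves (a).

If we take for $F$ a functorial cofibrant resolution of $\mathcal N(Y)$ itself, then no lifting is needed, and $\phi$ is natural in $Y$ too.

**2.4. Lemma.** *The functor $T$ preserves colimits. It takes injections to cofibrations and injective weak equivalences to acyclic cofibrations. In particular, every $T(X)$ is cofibrant.*

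*Proof:* Morphisms $T(X)\to A$ correspond to morphisms $F\to\mathrm{Hom}_{\mathbb F}(N_*X,A)$, and this last algebra turns colimits in $X$ into limits. This gives the first assertion.

Let $X'\subset X$, and let $A\to A'$ be a fibration with kernel $I$. By adjunction, lifting $T(X')\to T(X)$ against $A\to A'$ amounts to lifting a morphism from $F$ through
$$\mathrm{Hom}_{\mathbb F}(N_*X,A)\to\mathrm{Hom}_{\mathbb F}(N_*X',A)\times_{\mathrm{Hom}_{\mathbb F}(N_*X',A')}\mathrm{Hom}_{\mathbb F}(N_*X,A').$$
This map is surjective, with kernel $\mathrm{Hom}_{\mathbb F}(N_*X/N_*X',I)$. The kernel is acyclic if either $I$ or $N_*X/N_*X'$ is acyclic. In both cases the lifting exists, because $F$ is cofibrant. ∎

## §3. Pushouts of cofibrant algebras

We show that the cohomology of a pushout of cofibrant $\mathcal E$-algebras can be computed from the underlying associative algebras.

**3.1.** *Reminder: the bar complex*

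Let $R\neq0$ be a unital associative dg-algebra and let $\bar R=R/\mathbb F1$. For a right dg-module $A$ and a left dg-module $S$, the derived tensor product $A\otimes_R^LS$ is represented by the normalized bar complex
$$\mathrm{Bar}(A,R,S)=\bigoplus_{k\ge0}A\otimes(\Sigma\bar R)^{\otimes k}\otimes S.$$
It has the following standard properties.

**(B1)** Compatible quasi-isomorphisms of $A$, $R$ and $S$ induce a quasi-isomorphism of bar complexes.

**(B2)** The multiplication maps $\mathrm{Bar}(R,R,S)\to S$ and $\mathrm{Bar}(A,R,R\otimes M)\to A\otimes M$ are quasi-isomorphisms, for any dg-module $M$.

**(B3)** Suppose that $R=\prod_iR_i$ is a finite product of nonzero algebras, with corresponding splittings of $A$ and $S$. Then $\mathrm{Bar}(A,R,S)\to\bigoplus_i\mathrm{Bar}(A_i,R_i,S_i)$ is a quasi-isomorphism.

For (B1), filter by $k$. For (B2), use the usual contraction. For (B3), note that $\mathrm{Bar}(R_i,R,S)\to\mathrm{Bar}(R_i,R_i,S_i)$ is a map of semifree $R_i$-resolutions of $S_i$. It is therefore a homotopy equivalence (*cf.* [6, §6]), and remains one after tensoring with $A_i$.

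A commutative square of dg-algebras, formed by $R\to A\to P$ and $R\to S\to P$, gives a natural chain map
$$\mu:\mathrm{Bar}(A,R,S)\to P.$$
It sends $a\otimes s$ to the product of the images of $a$ and $s$, and it vanishes on the summands with $k>0$.

**3.2. Proposition.** *Let $A\leftarrow R\to S$ be morphisms between cofibrant $\mathcal E$-algebras, with $R\to S$ a cofibration. Then $\mu:\mathrm{Bar}(A,R,S)\to A\vee_RS$ is a quasi-isomorphism.*

We begin with free algebras.

**3.3. Lemma.** *For graded modules $U$ and $W$, the product $\mathcal E(U)\otimes\mathcal E(W)\to\mathcal E(U\oplus W)$ is a quasi-isomorphism.*

*Proof:* This map is the sum, over $r,s\geq0$, of the maps obtained by applying $-\otimes_{\Sigma_r\times\Sigma_s}(U^{\otimes r}\otimes W^{\otimes s})$ to
$$\mathcal E(r)\otimes\mathcal E(s)\to\mathcal E(r+s).$$
By (E1), the latter is an augmentation-preserving map between two free resolutions of the trivial $\mathbb F[\Sigma_r\times\Sigma_s]$-module. Hence it is an equivariant homotopy equivalence. ∎

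**3.4.** *Proof of Proposition 3.2*

*Reduction to cell algebras.* A *cell extension* of an algebra is obtained by freely adjoining a well-ordered family of generators. The differential of each generator must lie in the subalgebra generated by the original algebra and the earlier generators. By the small object argument, every morphism factors as a cell extension followed by an acyclic fibration.

Apply this first to $\mathbb F\to R$, which gives $R'\to R$, and then to $R'\to A$ and $R'\to S$. We get a diagram $A'\leftarrow R'\to S'$ of cell extensions which maps to the given diagram by quasi-isomorphisms. The two bar complexes are quasi-isomorphic by (B1). So are the two pushouts, by the cube lemma [10, Lemma 5.2.6]: pushouts of cofibrant objects along a cofibration are invariant under weak equivalences of such diagrams.

We may therefore assume that, as graded algebras,
$$R=\mathcal E(U),\quad A=\mathcal E(U\oplus V),\quad S=\mathcal E(U\oplus W),\quad A\vee_RS=\mathcal E(U\oplus V\oplus W).$$
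Here the generators are well-ordered, and the differential of each involves only earlier ones.

*Reduction to free algebras.* By induction, we give each generator $x$ a positive integer weight which exceeds the weight of each of the finitely many monomials in $\delta x$. The weight of a monomial $\rho(x_1,\dots,x_r)$ is the sum of the weights of the $x_i$.

Both sides of $\mu$ are then graded by nonnegative weights, and $\mu$ preserves weight. On each side, the differential is the sum of two parts. One preserves weight, and is the differential we would have if all generators were cycles. The other lowers weight. The increasing filtration by weight is exhaustive and starts at $0$, so it suffices to treat the associated graded map. Thus we may assume that all generators are cycles.

*The free case.* The product $R\otimes\mathcal E(W)\to S$ is a map of left $R$-modules, and we have a commutative square
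$$\begin{array}{ccc}
\mathrm{Bar}(A,R,R\otimes\mathcal E(W))&\longrightarrow&\mathrm{Bar}(A,R,S)\\
\downarrow&&\downarrow{\scriptstyle\mu}\\
A\otimes\mathcal E(W)&\longrightarrow&\mathcal E(U\oplus V\oplus W).
\end{array}$$
The horizontal maps are quasi-isomorphisms by Lemma 3.3 and (B1). The left map is one by (B2). Hence so is $\mu$. ∎

## §4. Pullbacks of fibrations

This section contains the one argument which uses $p$-groups. Given a map $E\to B$ and a simplicial set $Z$ over $B$, we write $E_Z=Z\times_BE$. We prove:

**4.1. Proposition.** *Let $E\to B$ be a Kan fibration, where $B$ is nonempty and degreewise finite and each $\pi_1(B,b)$ is a finite $p$-group. For every degreewise finite $Z$ over $B$, the map*
$$\mu:\mathrm{Bar}(N^*Z,N^*B,N^*E)\to N^*(E_Z)$$
*is a quasi-isomorphism.*

The base has finitely many components. By (B3), we may assume that it is connected. In the rest of this section, all simplicial sets over $B$ denoted by $Z$ or $L$ are degreewise finite.

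**4.2.** *A cone which is bounded below*

Choose a linear complement $R^1$ of the coboundaries in $N^1(B)$, and put
$$R=\mathbb F1\oplus R^1\oplus N^{\ge2}(B).$$
This is a dg-subalgebra of $N^*(B)$ for the associative product. The inclusion is a quasi-isomorphism, because $B$ is connected. By (B1), we may replace the middle term $N^*B$ by $R$. So we must prove that
$$Q(Z)=\mathrm{Cone}\bigl(\mu:\mathrm{Bar}(N^*Z,R,N^*E)\to N^*(E_Z)\bigr)$$
is acyclic.

The point of this replacement is that $\bar R$ lies in degrees $\ge1$. Consequently, the graded module
$$D=\bigoplus_{k\ge0}(\Sigma\bar R)^{\otimes k}\otimes N^*E$$
lies in degrees $\ge0$.

For $Z'\subset Z$, the restriction $Q(Z)\to Q(Z')$ is surjective. Its kernel $Q(Z,Z')$ is given, as a graded module, by
$$Q(Z,Z')=N^*(E_Z,E_{Z'})\oplus\Sigma\bigl(N^*(Z,Z')\otimes D\bigr).\tag{$*$}$$
Pairs and triples therefore have long exact cohomology sequences. We use four further properties.

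**(Q1)** *The functor $Q$ takes weak equivalences over $B$ to quasi-isomorphisms.* This follows from (B1), since pullback along a Kan fibration preserves weak equivalences.

**(Q2)** *If $Z=Z'\cup_{L'}L$ with $L'\subset L$, then $Q(Z,Z')\cong Q(L,L')$. Moreover, $Q$ takes finite disjoint unions to direct sums.* Both facts are visible in $(*)$.

**(Q3)** *For $k\ge-1$, the complex $Q(Z,Z^k)$ is zero in degrees $<k$.* Indeed, every simplex of $E_Z$ of dimension $\le k$ lies over $Z^k$. So both relative cochain complexes in $(*)$ lie in degrees $>k$.

**(Q4)** *The complex $Q(B)$ is acyclic.* This follows from (B1) and (B2).

We regard each vertex $v$ of $B$ as a simplicial set over $B$. For an integer $m$, consider the assertion
$$(P_m)\qquad H^tQ(v)=0\ \text{ for all } t<m \text{ and all vertices } v.$$

**4.3. Lemma.** *If $(P_m)$ holds, then $H^tQ(Z,Z^{s-1})=0$ for all $Z$, all $s\ge0$ and all $t<m+s$.*

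*Proof:* Consider a simplex $\Delta^n\to B$ with $n\ge1$, and a horn $\Lambda\subset\partial\Delta^n$. The complex $Q(\Delta^n,\Lambda)$ is acyclic by (Q1), and $Q(\partial\Delta^n,\Lambda)\cong Q(\Delta^{n-1},\partial\Delta^{n-1})$ by (Q2). The exact sequence of the triple gives
$$H^tQ(\Delta^n,\partial\Delta^n)\cong H^{t-1}Q(\Delta^{n-1},\partial\Delta^{n-1}).$$
By induction on $n$, starting from $(P_m)$, these groups vanish for $t<m+n$.

Now fix $t<m+s$ and choose $k>\max(s,t)$. The skeleton $Z^k$ is obtained from $Z^{s-1}$ by attaching finitely many simplices of dimension $\ge s$. By (Q2) and the exact sequences of triples, $H^tQ(Z^k,Z^{s-1})=0$. By (Q3), $H^tQ(Z,Z^k)=0$. The exact sequence of $(Z,Z^k,Z^{s-1})$ gives the result. ∎

**4.4. Lemma.** *The assertion $(P_m)$ implies $(P_{m+1})$.*

*Proof:* By (Q1), the modules $H^mQ(\sigma)$, for the simplices $\sigma:\Delta^n\to B$, form a local system on $B$. Suppose that it is nonzero.

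A finite $p$-group acting on a nonzero $\mathbb F$-vector space fixes a nonzero vector. Indeed, the $\mathbb F_p$-span of a nonzero orbit is a finite set of order divisible by $p$. The number of its fixed points is then divisible by $p$, and $0$ is one of them.

Since $B$ is connected, we obtain a compatible family of nonzero classes $\xi_\sigma\in H^mQ(\sigma)$. Its values on vertices define a nonzero class
$$\xi\in H^mQ(B^0)=\bigoplus_vH^mQ(v).$$

The obstruction to extending $\xi$ over $B^1$ lies in
$$H^{m+1}Q(B^1,B^0)=\bigoplus_eH^{m+1}Q(\Delta^1,\partial\Delta^1),$$
where $e$ ranges over the nondegenerate edges. Its component at $e$ vanishes, because $\xi_e$ extends the restriction of $\xi$ to the two ends of $e$. So $\xi$ extends over $B^1$.

The obstruction to extending further over $B$ lies in $H^{m+1}Q(B,B^1)$, which is zero by Lemma 4.3 with $s=2$. Thus $\xi$ is the restriction of a class in $H^mQ(B)$. This contradicts (Q4). ∎

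**4.5.** *Proof of Proposition 4.1*

The assertion $(P_{-1})$ holds by (Q3) with $k=-1$. By Lemma 4.4, $(P_m)$ holds for every $m$. Lemma 4.3 with $s=0$ then shows that $Q(Z)$ is acyclic. ∎

## §5. The induction on simplices

We now prove assertions (b), (c) and (d) of Theorem 1.5. We assume only that $F$ is cofibrant, that $\phi:T\to C$ is natural, and that $\phi_{pt}$ is a quasi-isomorphism.

A Kan complex has a minimal subcomplex $Y'$ as a deformation retract (*cf.* [9, §I.10]). The restriction $N^*\mathrm{Map}(X,Y)\to N^*\mathrm{Map}(X,Y')$ is a natural quasi-isomorphism. After composing $\phi$ with it, we may assume that $Y$ is minimal. This means that two simplices of $Y$ which are homotopic relative to their boundary are equal.

**5.1. Lemma.** *The simplicial set $\mathrm{Map}(X,Y)$ is degreewise finite for every finite $X$. The fundamental groups of $\mathrm{Map}(\partial\Delta^n,Y)$ are finite $p$-groups.*

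*Proof:* By minimality, distinct $n$-simplices with the same boundary lie in distinct components of a fibre of $\mathrm{Map}(\Delta^n,Y)\to\mathrm{Map}(\partial\Delta^n,Y)$. A nonempty fibre is $Y$ if $n=0$, and is equivalent to some $\Omega^n(Y,y)$ otherwise. So it has finitely many components. By induction on $n$, each set $Y_n$ is finite. The first assertion follows, because $X\times\Delta^k$ is finite for every $k$.

For $n=0$ and $n=1$, the space $\mathrm{Map}(\partial\Delta^n,Y)$ is $pt$ and $Y\times Y$ respectively. For $n\ge2$, evaluation at a vertex is a fibration over $Y$ whose fibres are equivalent to the spaces $\Omega^{n-1}(Y,y)$. At any base point, this gives an exact sequence
$$\pi_n(Y,y)\to\pi_1\mathrm{Map}(\partial\Delta^n,Y)\to\pi_1(Y,y),$$
which proves the second assertion. ∎

**5.2.** *Finite sources*

For $X=\emptyset$, the morphism $\phi_X$ is the identity of $\mathbb F$. For $X=\Delta^n$, it is a quasi-isomorphism, because both $T$ and $C$ take a vertex $pt\to\Delta^n$ to a quasi-isomorphism. For $T$, this follows from Lemma 2.4.

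For a general finite $X$, we argue by induction on the dimension $n$ and then on the number of nondegenerate $n$-simplices. Write $X=X'\cup_{\partial\Delta^n}\Delta^n$. Naturality of $\phi$ gives a commutative square
$$\begin{array}{ccc}
\mathrm{Bar}\bigl(T(X'),T(\partial\Delta^n),T(\Delta^n)\bigr)&\xrightarrow{\ \mu\ }&T(X)\\
\downarrow&&\downarrow{\scriptstyle\phi_X}\\
\mathrm{Bar}\bigl(C(X'),C(\partial\Delta^n),C(\Delta^n)\bigr)&\xrightarrow{\ \mu\ }&C(X).
\end{array}$$

The left map is a quasi-isomorphism by the induction hypothesis, the case of a simplex, and (B1). The top map is one by Lemma 2.4 and Proposition 3.2.

For the bottom map, take
$$E=\mathrm{Map}(\Delta^n,Y),\qquad B=\mathrm{Map}(\partial\Delta^n,Y),\qquad Z=\mathrm{Map}(X',Y).$$
The restriction $E\to B$ is a Kan fibration, and $E_Z=\mathrm{Map}(X,Y)$. Lemma 5.1 verifies the hypotheses of Proposition 4.1, so the bottom map is a quasi-isomorphism too.

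Hence $\phi_X$ is a quasi-isomorphism, which proves (b).

**5.3.** *Infinite sources*

By Lemma 2.4, we have $T(X)=\mathop{\rm colim}_LT(L)$, where $L$ ranges over the finite simplicial subsets of $X$. So $\phi_X$ factors as
$$T(X)\xrightarrow{\ \mathop{\rm colim}\phi_L\ }\mathop{\rm colim}_LC(L)\longrightarrow C(X).$$
The first map is a filtered colimit of quasi-isomorphisms. This proves (c).

Finally, suppose that $X$ is degreewise finite and that the homotopy groups of $Y$ vanish in degrees $>h$, where $h\geq 0$. For $s>h$ and $j\ge0$, every map
$$(X^s\times\Delta^j)\cup(X\times\partial\Delta^j)\to Y$$
extends to $X\times\Delta^j$. Indeed, the missing simplices have dimension $>s$, so the obstructions lie in homotopy groups of degree $\ge s$.

Thus $\mathrm{Map}(X,Y)\to\mathrm{Map}(X^s,Y)$ is an acyclic fibration, and $C(X^s)\to C(X)$ is a quasi-isomorphism for $s>h$. The skeleta are finite and cofinal among the $L$. Hence the second map of the factorization is also a quasi-isomorphism. This proves (d) and completes the proof of Theorem 1.5. ∎
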